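\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{rems}[teo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\afr}{{\mathfrak a}}
\newcommand{\cfr}{{\mathfrak c}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

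\begin{document}
\title{Stability thresholds of horospherical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,D)$ be a projective klt pair with an action of a connected reductive group $G$, and let $L$ be any ample linearized line bundle. We bound the stability threshold $\delta(X,D,L)$ from below in terms of $G$-invariant valuations and the barycenter of the moment polytope, and we show that the bound is an equality when $X$ is horospherical. This extends the toric formula of Blum and Jonsson to all polarized horospherical varieties. The proof rests on a Moser--Trudinger--Onofri inequality, with optimal exponent and optimal constant, in every K\"ahler class of every flag variety.
\end{abstract}

\section{Introduction}

Let $(X,D)$ be a projective klt pair over $\Cbb$ and let $L$ be an ample line bundle on $X$. A basis type divisor of level $k$ is a $\Qbb$-divisor $\frac1{kN}\sum_i\dv(s_i)$, where $s_1,\dots,s_N$ is a basis of $H^0(X,kL)$. Consider the supremum of the numbers $t$ such that $(X,D+tD')$ is klt for every such divisor $D'$. Its limit as $k\to\infty$ is the stability threshold $\delta(X,D,L)$ \cite{FO,BJ}. For $L=-(K_X+D)$, this invariant detects K-stability. For arbitrary $L$, with $X$ smooth and $D=0$, it is the optimal exponent in the Moser--Trudinger inequality of the class $c_1(L)$ \cite{Zhang}.

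When a connected reductive group $G$ acts, the $G$-invariant valuations give an upper bound $\delta_G$ of $\delta$. If $G$ is a torus, then $\delta=\delta_G$ \cite{BJ,Golota}, and H.~Blum and M.~Jonsson obtained in this way a formula for all polarized toric varieties. For general $G$, Z.~Zhuang \cite{ZhuangEq} proved that $\delta=\delta_G$ when $L=-(K_X+D)$ and $\delta<1$. On spherical varieties, $\delta_G$ was computed by A.~Golota \cite{Golota} and C.~Yin \cite{Yin}. However, $\delta_G$ does not determine $\delta$ in general: on a flag variety it is infinite. For arbitrary polarizations of flag varieties, we only know of estimates, such as the greatest Ricci lower bound computed in \cite{CG}.

In \cite{PasKlt}, B.~Pasquier showed that a horospherical pair whose boundary is stable under a Borel subgroup $B$ is klt as soon as its coefficients are less than one. By Borel's fixed point theorem, this controls the most singular member of a linear system (see also \cite{Smirnov} for flag varieties). It does not give $\delta$, since a $B$-stable limit of basis type divisors is usually not of basis type.

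We determine the missing term. For a dominant real weight $\lambda$, set
$$\tau(\lambda)=\max_{\alpha\text{ simple}}\frac{\langle\lambda,\varpi_\alpha^\vee\rangle}{\langle2\rho,\varpi_\alpha^\vee\rangle},$$
where $2\rho$ is the sum of the positive roots and the $\varpi_\alpha^\vee$ are the fundamental coweights. Let $b$ be the Duistermaat--Heckman barycenter of the moment polytope of $L$. We prove that, for \emph{every} action of $G$ on $(X,D,L)$,
$$\delta(X,D,L)\ \geq\ \min\Big\{\delta_G(X,D,L),\ \frac1{\tau(b)}\Big\},$$
and that equality holds for horospherical varieties of any complexity (Theorems~\ref{th:general} and~\ref{th:horo}). When $X$ is horospherical with an open orbit, this is a closed formula (Theorem~\ref{th:formula}). In particular $\delta(G/P,\Lcal_\lambda)=1/\tau(\lambda)$. On flag varieties we prove more: the Moser--Trudinger inequality holds at the critical exponent itself, with constant $1$ (Theorem~\ref{th:onofri}). This extends the inequalities of E.~Onofri \cite{Onofri} and, on flag varieties, of W.~Ding and G.~Tian \cite{DT} from the anticanonical class to all K\"ahler classes. We do not obtain an exact formula for non-horospherical varieties, nor for boundaries that are only $B$-stable.

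The paper proceeds as follows. In Section~3 we treat flag varieties. We iterate Bergman kernels of adjoint line bundles, through successive contractions, until the variety is reduced to a point. The number of steps is $\tau(\lambda)$, by a statement on root systems that is postponed to Section~6. In Section~4 we reduce an arbitrary $G$-variety to a flag variety, by working on $G/B\times X$. In Section~5 we show that the resulting bound is attained in the horospherical case.

\section{Notations and definitions}

Varieties are irreducible and defined over $\Cbb$. In a pair $(X,D)$, the variety $X$ is normal, $D$ is an effective $\Qbb$-divisor and $K_X+D$ is $\Qbb$-Cartier. By a valuation of $X$ we mean $v=\ord_E$, for a prime divisor $E$ over $X$. We write $A(v)$ for its log discrepancy with respect to $(X,D)$. For a klt pair and a nonzero ideal sheaf $\afr$, we set $\lct(X,D;\afr)=\inf_vA(v)/v(\afr)$. We use the conventions $1/0=\inf\emptyset=+\infty$.

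A basis of a vector space is \emph{adapted} to a filtration if each term of the filtration is spanned by elements of the basis. Two filtrations of a finite dimensional space always have a common adapted basis.

\begin{defi}
Let $(X,D)$ be a projective klt pair, $L$ a line bundle, and $V\subset H^0(X,L)$ a subspace of dimension $N>0$. For a valuation $v$, put $V^{\geq a}=\{s\in V\mid v(s)\geq a\}$ and
$$S(v,V)=\frac1N\sum_{a\geq1}\dim V^{\geq a},\qquad \delta(V)=\inf_v\frac{A(v)}{S(v,V)}.$$
If $L$ is ample, put
$$S(v,L)=\lim_{k\to\infty}\frac1kS(v,H^0(X,kL)),\qquad\delta(X,D,L)=\inf_v\frac{A(v)}{S(v,L)}.$$
When a group $G$ acts, $\delta_G(V)$ and $\delta_G(X,D,L)$ are the same infima over $G$-invariant valuations.
\end{defi}

Any basis $(s_i)$ of $V$ satisfies $\sum_iv(s_i)\leq NS(v,V)$, with equality if it is adapted to $V^{\geq\bullet}$. The above definition of $\delta(X,D,L)$ agrees with that of the introduction, by \cite{BJ} (see \cite{Xu} for pairs).

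\begin{rems}\label{rem:facts}
We use the following known facts. For (ii)--(iv), see \cite[Sections~7 and~8]{Kollar}, \cite[Section~9.5]{Lazarsfeld} and \cite{Ambro}.
\begin{enumerate}[label=(\roman*)]
\item Let $L$ be ample and $\varepsilon>0$. For all large $k$, the inequality $\frac1kS(v,H^0(X,kL))\leq(1+\varepsilon)S(v,L)$ holds simultaneously for all $v$ \cite[Corollary~3.6]{BJ}.
\item If a connected group preserves $(X,D)$ and a proper nonzero ideal $\afr$, then an invariant valuation computes $\lct(X,D;\afr)$, by equivariant resolution. Log canonical thresholds are unchanged by smooth surjective pull-back.
\item Let $(X,D)$ be projective and klt. If $\afr$ is an ideal on $X\times Z$ whose restrictions $\afr_z$ are nonzero, then $z\mapsto\lct(X,D;\afr_z)$ is lower semicontinuous.
\item (Inversion of adjunction.) Let $Z\subset Y$ be a smooth closed subvariety of a smooth variety, and let $\cfr$ be an ideal on $Y$ with $\lct(Z;\cfr|_Z)\geq c>0$. Then $(Y,\cfr^c)$ is log canonical near $Z$. So is $(Y,F,\cfr^c)$, for any smooth divisor $F$ containing $Z$.
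\end{enumerate}
\end{rems}

From now on $G$ is a connected reductive group. Fix opposite Borel subgroups $B$ and $B^-$, with unipotent radicals $U$ and $U^-$, and let $T=B\cap B^-$. We write $\Rcal^+$ for the roots of $B$, $\Scal$ for the simple roots and $W$ for the Weyl group. The coweights $\varpi_\alpha^\vee$ form the basis of the span of the coroots that is dual to $\Scal$. The function $\tau$ is that of the introduction, with $\tau=0$ if $G$ is a torus.

For $\Ical\subset\Scal$, let $\Rcal_\Ical^+$ be the set of positive roots in the span of $\Ical$, and let $2\rho^\Ical$ be the sum of the other positive roots. Let $P_\Ical\supset B^-$ be the parabolic subgroup whose Levi factor has simple roots $\Ical$. For a dominant real weight $\lambda$, put
$$\Ical(\lambda)=\{\alpha\in\Scal\mid\langle\lambda,\alpha^\vee\rangle=0\},\qquad P_\lambda=P_{\Ical(\lambda)}.$$

If $\lambda$ is also integral, $V(\lambda)$ is the simple module of highest weight $\lambda$. We fix a highest weight vector $e_\lambda$, and we let $e_\lambda^*$ be the linear form that is $1$ on $e_\lambda$ and vanishes on the other weight spaces. For $\Ical\subset\Ical(\lambda)$, the weight $\lambda$ is a character of $P_\Ical$ and defines a line bundle $\Lcal_\lambda$ on $G/P_\Ical$. Its space of sections is $V(\lambda)$: the section attached to $s\in V(\lambda)$ pulls back to the function $g\mapsto e_\lambda^*(g^{-1}s)$ on $G$. The bundle $\Lcal_\lambda$ is very ample on $G/P_\lambda$, and $\Lcal_{2\rho^\Ical}$ is the anticanonical bundle of $G/P_\Ical$.

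\begin{defi}
The barycenter of a nonzero $G$-module $V=\bigoplus_\lambda V(\lambda)^{\oplus m_\lambda}$ is
$$b(V)=\frac1{\dim V}\sum_\lambda m_\lambda\dim V(\lambda)\,\lambda.$$
For an ample $G$-linearized line bundle $L$ on a projective $G$-variety $X$, put $b(L)=\lim_k\frac1kb(H^0(X,kL))$.
\end{defi}

This limit exists, and it is the barycenter of the moment polytope for the Duistermaat--Heckman measure (see for example \cite{KK}).

A normal $G$-variety $X$ is \emph{horospherical} if the stabilizer of each point contains a maximal unipotent subgroup. We do not require an open orbit. Such a variety has a dense $G$-stable open subset $G/H\times C$, where $G$ acts trivially on $C$ and $H\supset U^-$. Moreover $P=N_G(H)$ is a parabolic subgroup $P_\Ical$, and $P=TH$ \cite[Section~7]{Timashev}.

\section{Bergman kernels and stability thresholds of flag varieties}

This section is devoted to the next two theorems.

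\begin{teo}\label{th:flag}
Let $P=P_\Ical\neq G$. Let $\lambda_1,\dots,\lambda_r$ be dominant characters of $P$, let $c_1,\dots,c_r$ be positive real numbers, and put $\lambda=\sum_jc_j\lambda_j$. Then every valuation $v$ of $G/P$ satisfies
$$\sum_jc_jS(v,V(\lambda_j))\leq\tau(\lambda)A(v),$$
and equality holds for some $v$. In particular, $\delta(G/P,\Lcal_\lambda)=1/\tau(\lambda)$ for every ample line bundle $\Lcal_\lambda$.
\end{teo}

Passing to the simply connected cover of the derived group, we assume in this section that $G$ is semisimple and simply connected. Fix a maximal compact subgroup $K$. We write $\nu$ for the $K$-invariant probability measure on any flag variety of $G$. These measures are compatible with the projections, so we identify functions with their pull-backs.

Equip $V(\lambda)$ with a $K$-invariant Hermitian product. Equip $\Lcal_\lambda$ with the $K$-invariant metric for which $\sum_i|s_i|^2=1$, where $s_1,\dots,s_N$ is any orthonormal basis. By Schur's lemma,
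\begin{equation}\label{eq:schur}
\int\langle s_i,s_j\rangle\,d\nu=\frac{\delta_{ij}}N.
\end{equation}
The curvature form $\omega_\lambda$ is additive in $\lambda$, so it is defined for real $\lambda$. If $\lambda$ is dominant, it is a K\"ahler form on $G/P_\lambda$ with normalized volume form $\nu$. Every K\"ahler class of a flag variety contains such a form.

Let $n=\dim G/P_\lambda$ and $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $\Hcal_\lambda$ be the set of smooth real functions $\varphi$ on $G/P_\lambda$ with $\omega_\lambda+dd^c\varphi>0$. The Monge--Amp\`ere energy is
$$\Ecal_\lambda(\varphi)=\frac1{(n+1)\int\omega_\lambda^n}\sum_{j=0}^n\int\varphi\,(\omega_\lambda+dd^c\varphi)^j\wedge\omega_\lambda^{n-j}.$$
For $\lambda=0$, the variety is a point and $\Ecal_0(\varphi)=\varphi$.

\begin{teo}\label{th:onofri}
Let $\lambda\neq0$ be a dominant real weight. If $0<t\leq1/\tau(\lambda)$, then
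$$\int_{G/P_\lambda}e^{-t(\varphi-\Ecal_\lambda(\varphi))}\,d\nu\leq1\qquad\text{for all }\varphi\in\Hcal_\lambda.$$
If $t>1/\tau(\lambda)$, this integral is unbounded on $\Hcal_\lambda$.
\end{teo}

\begin{rems}
\begin{enumerate}[label=(\roman*)]
\item The constant $1$ is attained at $\varphi=0$.
\item For $\mathrm{SL}_3/B^-$ and $\lambda=p\varpi_1+q\varpi_2$, we get $\delta=6/\max\{2p+q,\,p+2q\}$, whereas the greatest Ricci lower bound is $2/\max\{p,q\}$. The Schubert divisors do not compute $\delta$: for $p=q=2$ they give the ratio $6/5$, while $\delta=1$.
\end{enumerate}
\end{rems}

Call a path $(\varphi_t)$ a subgeodesic if $(x,z)\mapsto\varphi_{\operatorname{Re}z}(x)$ is $\omega_\lambda$-plurisubharmonic. We need the following classical properties of the energy \cite{GZ}. It is convex along subgeodesics. Its differential at $0$ is integration against $\nu$, and $\Ecal_\lambda(\varphi)\leq\int\varphi\,d\nu$. Finally, $\Ecal_{c\lambda}(c\varphi)=c\,\Ecal_\lambda(\varphi)$ for $c>0$.

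For a single weight, the first lemma is the usual extremal property of balanced metrics \cite{Donaldson}.

\begin{lem}\label{lem:FS}
Let $\lambda=\sum_jc_j\lambda_j$, with $c_j>0$ and $\lambda_j$ dominant integral. For each $j$, choose an orthonormal basis $(s_{j,i})_i$ of $V(\lambda_j)$, and real numbers $(a_{j,i})_i$ with mean $\bar a_j$. Then
$$\psi=\sum_jc_j\log\sum_ie^{a_{j,i}}|s_{j,i}|^2$$
belongs to $\Hcal_\lambda$, and $\Ecal_\lambda(\psi)\geq\sum_jc_j\bar a_j$.
\end{lem}

\begin{proof}
The bundles $\Lcal_{\lambda_j}$ embed $G/P_\lambda$ in a product of projective spaces, and $\omega_\lambda+dd^c\psi$ is the restriction of a positive combination of Fubini--Study forms. Hence $\psi\in\Hcal_\lambda$.

Replacing $a_{j,i}$ by $ta_{j,i}$ gives a smooth subgeodesic $\psi_t$ from $\psi_0=0$ to $\psi_1=\psi$. The function $\Ecal_\lambda(\psi_t)$ is convex and vanishes at $0$. By~\eqref{eq:schur}, its derivative at $0$ is $\sum_{j,i}c_ja_{j,i}\int|s_{j,i}|^2d\nu=\sum_jc_j\bar a_j$.
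\end{proof}

The second lemma is due to R.~Berman \cite{Berman}. We recall how it follows from the theorems of X.~Chen and B.~Berndtsson.

\begin{lem}\label{lem:berman}
Let $\lambda\neq0$ be a dominant integral weight such that $\lambda'=\lambda-2\rho^{\Ical(\lambda)}$ is dominant. Let $s_1,\dots,s_N$ be an orthonormal basis of $V(\lambda')$. For $\varphi\in\Hcal_\lambda$, let $\Gamma(\varphi)$ be the matrix with entries $N\int\langle s_i,s_j\rangle e^{-\varphi}d\nu$. Then
$$-\frac1N\log\det\Gamma(\varphi)\geq\Ecal_\lambda(\varphi).$$
\end{lem}

\begin{proof}
Let $(\varphi_t)_{t\in[0,1]}$ be the weak geodesic from $0$ to $\varphi$ \cite{Chen}. It is of class $C^1$, it is a uniform limit of smooth subgeodesics, and $\Ecal_\lambda(\varphi_t)=t\,\Ecal_\lambda(\varphi)$. Put $\ell(t)=-\frac1N\log\det\Gamma(\varphi_t)$.

We have $V(\lambda')=H^0(G/P_\lambda,K_{G/P_\lambda}+\Lcal_\lambda)$. Up to a constant factor, $\Gamma(\varphi_t)$ is the Gram matrix of the canonical $L^2$ product on this space, for the metric $|\cdot|^2e^{-\varphi_t}$ on $\Lcal_\lambda$. By the positivity of direct images \cite[Theorem~1.2]{Berndtsson}, minus the logarithm of its determinant is convex along smooth subgeodesics. So $\ell$ is convex.

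By~\eqref{eq:schur}, $\Gamma(0)$ is the identity matrix. Thus $\ell(0)=0$ and $\ell'(0)=\int\dot\varphi_0\sum_i|s_i|^2d\nu=\int\dot\varphi_0\,d\nu$. On the other hand, $t\,\Ecal_\lambda(\varphi)\leq\int\varphi_t\,d\nu$. Dividing by $t$ and letting $t\to0$, we get $\Ecal_\lambda(\varphi)\leq\ell'(0)\leq\ell(1)$.
\end{proof}

Together, the two lemmas say that passing to the Bergman kernel does not decrease the energy.

\begin{prop}\label{prop:step}
Let $\lambda$ and $\lambda'$ be as in Lemma~\ref{lem:berman}. For every $\varphi\in\Hcal_\lambda$, there is $\varphi'\in\Hcal_{\lambda'}$ such that
$$\Ecal_{\lambda'}(\varphi')\geq\Ecal_\lambda(\varphi)\qquad\text{and}\qquad\int e^{\varphi'-\varphi}\,d\nu=1.$$
\end{prop}

\begin{proof}
Choose the orthonormal basis so that $\Gamma(\varphi)$ is diagonal, with entries $e^{-a_i}$, and put $\varphi'=\log\sum_ie^{a_i}|s_i|^2$. Lemmas~\ref{lem:FS} and~\ref{lem:berman} give $\varphi'\in\Hcal_{\lambda'}$ and $\Ecal_{\lambda'}(\varphi')\geq\frac1N\sum_ia_i\geq\Ecal_\lambda(\varphi)$. Each of the $N$ integrals $\int e^{a_i}|s_i|^2e^{-\varphi}d\nu$ equals $1/N$.
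\end{proof}

The function $\varphi'$ lives on $G/P_{\lambda'}$, which may have smaller dimension than $G/P_\lambda$. This is what allows us to continue when the adjoint bundle stops being ample. Iterated Bergman kernels were introduced by H.~Tsuji \cite{Tsuji} for varieties of general type, and Bergman kernels are used in \cite{BB} to prove inequalities of Moser--Trudinger type.

\begin{proof}[Proof of the inequality in Theorem~\ref{th:onofri}]
By Jensen's inequality we may take $t=1/\tau(\lambda)$. A given $\varphi\in\Hcal_\lambda$ remains a K\"ahler potential when $\lambda$ moves slightly with $\Ical(\lambda)$ fixed, and the integral varies continuously. So we may suppose that $\lambda$ is rational. The statement is unchanged when $(\lambda,\varphi)$ is replaced by $(c\lambda,c\varphi)$. Hence we may suppose that the numbers $t_j$ of Proposition~\ref{prop:roots} are integers.

By that proposition, $m=\tau(\lambda)$ is then an integer, and the weights
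$$\mu_0=\lambda,\qquad\mu_{i+1}=\mu_i-2\rho^{\Ical(\mu_i)}$$
are dominant, integral, and reach $0$ exactly at $i=m$. Starting from $\varphi_0=\varphi$, Proposition~\ref{prop:step} gives successive potentials $\varphi_i\in\Hcal_{\mu_i}$. The last one is a constant, and $\varphi_m=\Ecal_0(\varphi_m)\geq\Ecal_\lambda(\varphi)$. By convexity of the exponential,
$$\int e^{(\Ecal_\lambda(\varphi)-\varphi)/m}d\nu\leq\int e^{(\varphi_m-\varphi_0)/m}d\nu\leq\frac1m\sum_{i=0}^{m-1}\int e^{\varphi_{i+1}-\varphi_i}d\nu=1.$$
\end{proof}

We now define the extremal valuations. Let $P=P_\Ical$, and let $U^\Ical\subset U$ be the subgroup with roots $\Rcal^+\setminus\Rcal_\Ical^+$. We identify it with the open $B$-orbit of $G/P$. The exponential map provides coordinates $x_\beta$ on $U^\Ical$, where $x_\beta$ has $T$-weight $-\beta$.

\begin{defi}
For $\alpha\in\Scal\setminus\Ical$, let $v_\alpha$ be the monomial valuation of $G/P$ with $v_\alpha(x_\beta)=\langle\beta,\varpi_\alpha^\vee\rangle$.
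\end{defi}

These weights are nonnegative integers and $v_\alpha(x_\alpha)=1$, so $v_\alpha$ is the order of vanishing along a prime divisor over $G/P$.

\begin{lem}\label{lem:valpha}
We have $A(v_\alpha)=\langle2\rho,\varpi_\alpha^\vee\rangle$. For every dominant character $\lambda$ of $P$, we have $S(v_\alpha,V(\lambda))=\langle\lambda,\varpi_\alpha^\vee\rangle$.
\end{lem}

\begin{proof}
The log discrepancy is the sum of the weights of the coordinates, and $\varpi_\alpha^\vee$ vanishes on $\Rcal_\Ical^+$. This gives the first formula.

The section $e_\lambda$ has no zero on $U^\Ical$. If $s\in V(\lambda)$ has weight $\mu$, then $s/e_\lambda$ is a polynomial of $T$-weight $\mu-\lambda$, so it is weighted homogeneous of degree $\langle\lambda-\mu,\varpi_\alpha^\vee\rangle$. A basis of weight vectors is therefore adapted to $v_\alpha$, and $S(v_\alpha,V(\lambda))$ is the mean of these degrees. The mean of the weights $\mu$ is $W$-invariant, so it vanishes on $\varpi_\alpha^\vee$.
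\end{proof}

We pass from integrals to valuations along rays of Fubini--Study potentials, as in \cite{RTZ}.

\begin{proof}[Proof of Theorem~\ref{th:flag} and end of the proof of Theorem~\ref{th:onofri}]
The case $\lambda=0$ is trivial, so let $\lambda\neq0$. Let $v=\ord_E$ be a valuation of $G/P$. Choose orthonormal bases $(s_{j,i})_i$ of the $V(\lambda_j)$ that are adapted to $v$. For $R\geq0$, let $\psi_R$ be the potential of Lemma~\ref{lem:FS} with $a_{j,i}=R\,v(s_{j,i})$. Then
$$\Ecal_\lambda(\psi_R)\geq R\sum_jc_jS(v,V(\lambda_j)).$$

On a smooth model containing $E$, take a small polydisc around a general point of $E$, with $E=\{z_1=0\}$. There, the pull-back of $\nu$ is comparable to $|z_1|^{2(A(v)-1)}$ times the Lebesgue measure. On the region $|z_1|^2\leq e^{-R}$, the function $\psi_R$ is bounded above independently of $R$. The measure of this region is at least a positive constant times $e^{-RA(v)}$. So for each $t>0$ there is $C>0$ such that, for all $R$,
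\begin{equation}\label{eq:ray}
\int e^{-t(\psi_R-\Ecal_\lambda(\psi_R))}d\nu\geq C\exp\Big(R\Big(t\sum_jc_jS(v,V(\lambda_j))-A(v)\Big)\Big).
\end{equation}
For $t=1/\tau(\lambda)$ the left side is at most $1$. Letting $R\to\infty$ gives the inequality of Theorem~\ref{th:flag}.

By Proposition~\ref{prop:roots}, the maximum defining $\tau(\lambda)$ is attained at some $\alpha\notin\Ical(\lambda)$. Then $\alpha\notin\Ical$, and $v_\alpha$ gives equality by Lemma~\ref{lem:valpha}. Applying all this to the weights $k\lambda$ gives the value of $\delta(G/P,\Lcal_\lambda)$.

Finally, any nonzero dominant real weight is a positive combination of fundamental weights. With $v=v_\alpha$ and $t>1/\tau(\lambda)$, the right side of~\eqref{eq:ray} tends to infinity.
\end{proof}

\section{Pairs with a reductive group action}

Here the action is arbitrary.

\begin{teo}\label{th:general}
Let $(X,D)$ be a projective klt pair, with $X$ a $G$-variety and $D$ stable under $G$. Let $L$ be a $G$-linearized line bundle. For every nonzero $G$-submodule $V\subset H^0(X,L)$,
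$$\delta(V)\geq\min\Big\{\delta_G(V),\frac1{\tau(b(V))}\Big\}.$$
If $L$ is ample, then $\delta(X,D,L)\geq\min\{\delta_G(X,D,L),1/\tau(b(L))\}$.
\end{teo}

We will restrict to a general fiber of $G/B\times X\to X$ over an invariant divisor. This step, with the counting lemma below, is modeled on Zhuang's product theorem \cite{ZhuangProd}. Bases adapted to two filtrations are used as in \cite{AZ}. The additional step is a degeneration of the restricted sections to sections on a flag variety.

\begin{lem}\label{lem:count}
Let $M$ be a finite dimensional space of sections of a line bundle on a variety $F$. Let $V$ be a finite dimensional vector space, and let $(u_j)$ be a basis of $V\otimes M$. For $y\in F$, trivialize the fiber at $y$ and write $u_j(y)\in V$ for the value of $u_j$. If $y$ is general, then every subspace $V'\subset V$ contains $u_j(y)$ for at most $\dim V'\cdot\dim M$ indices $j$. In particular, no $u_j(y)$ is zero.
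\end{lem}

\begin{proof}
A rational trivialization of the line bundle embeds $V\otimes M$ in $V\otimes\Cbb(F)$. For a set $J$ of indices, let $r_J$ be the rank of $(u_j)_{j\in J}$ over $\Cbb(F)$. Fix coordinates on $V$. The projection to some $r_J$ of these coordinates is injective on the $\Cbb(F)$-span of $(u_j)_{j\in J}$. It therefore embeds their $\Cbb$-span in $M^{\oplus r_J}$, and $|J|\leq r_J\dim M$.

For general $y$, the family $(u_j(y))_{j\in J}$ has rank $r_J$ for each of the finitely many sets $J$. Apply this to $J=\{j\mid u_j(y)\in V'\}$.
\end{proof}

Let $\sigma$ be a section of a $G$-linearized line bundle on a $G$-variety $F$, and let $\langle B\sigma\rangle$ be the $B$-module that it spans. The sections $(g,y)\mapsto(g\sigma')(y)$, for $\sigma'\in\langle B\sigma\rangle$, generate an ideal on $G\times F$ that is stable under right translation by $B$. It descends to an ideal $\cfr(\sigma)$ on $G/B\times F$. We write $\cfr(\sigma)_y$ for its restriction to $G/B\times\{y\}$.

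Given finitely many dominant weights, fix a one-parameter subgroup $\eta$ of $T$ that is positive on $\Scal$ and takes distinct values on these weights. We call $h(\mu)=\langle\mu,\eta\rangle$ the height of a weight $\mu$. A $G$-module with these highest weights has an increasing \emph{height filtration}: its term of index $a$ is the sum of the isotypic components of type $\lambda$ with $h(\lambda)\leq a$.

\begin{prop}\label{prop:fiber}
Let $F$ be a $G$-variety. Let $V_n\subset H^0(F,L_n)$ be finitely many finite dimensional $G$-submodules, where the $L_n$ are $G$-linearized line bundles. Choose in each $V_n$ a basis adapted to the height filtration, for one choice of $\eta$. Let $\sigma_1,\dots,\sigma_N$ be the union of these bases, and let $b=b(\bigoplus_nV_n)$. Then, for general $y\in F$,
$$\lct\Big(G/B;\prod_{j=1}^N\cfr(\sigma_j)_y\Big)\geq\frac1{N\tau(b)}.$$
\end{prop}

\begin{proof}
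Write the isotypic component of type $\lambda$ of $V_n$ as $V(\lambda)\otimes M_{n,\lambda}$. Here $M_{n,\lambda}\subset H^0(F,L_n)$ is its space of highest weight vectors, and $e_\lambda\otimes m$ corresponds to $m$. Say that $\sigma_j\in V_{n_j}$. Among the nonzero isotypic components of $\sigma_j$, let $u_j\in V(\lambda_j)\otimes M_{n_j,\lambda_j}$ be the one of greatest height. Since the bases are adapted, the $u_j$ with $(n_j,\lambda_j)=(n,\lambda)$ form a basis of $V(\lambda)\otimes M_{n,\lambda}$. Choose $y$ such that Lemma~\ref{lem:count} applies to all these bases.

Each $u_j(y)\in V(\lambda_j)$ is a nonzero section of $\Lcal_{\lambda_j}$ on $G/B^-$. Put $\Theta=\sum_j\dv(u_j(y))$. For a valuation $v$ of $G/B^-$, Lemma~\ref{lem:count} gives
\begin{align*}
v(\Theta)&=\sum_{n,\lambda}\sum_{a\geq1}\#\big\{j\mid(n_j,\lambda_j)=(n,\lambda),\ u_j(y)\in V(\lambda)^{\geq a}\big\}\\
&\leq\sum_{n,\lambda}\dim M_{n,\lambda}\,\dim V(\lambda)\,S(v,V(\lambda)).
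\end{align*}
By Theorem~\ref{th:flag}, this is at most $N\tau(b)A(v)$. Thus
\begin{equation}\label{eq:theta}
\lct(G/B^-;\Theta)\geq\frac1{N\tau(b)}.
\end{equation}

We now degenerate the ideals. For $\sigma'\in\langle B\sigma_j\rangle$, $g\in G$ and $z\in\Cbb^*$, decompose $g\sigma'$ into $T$-weight vectors $(g\sigma')_\mu$, and put
$$f_{\sigma'}(g,z)=z^{h(\lambda_j)}\big(\eta(z)^{-1}g\sigma'\big)(y)=\sum_\mu z^{h(\lambda_j)-h(\mu)}(g\sigma')_\mu(y).$$
The vector $g\sigma'$ lies in the term of index $h(\lambda_j)$ of the height filtration. In that submodule all weights have height at most $h(\lambda_j)$, and the weight vectors of height $h(\lambda_j)$ are those of $M_{n_j,\lambda_j}$. So $f_{\sigma'}$ is regular on $G\times\Cbb$, and
$$f_{\sigma_j}(g,0)=e_{\lambda_j}^*\big(g\,u_j(y)\big).$$

For each $j$, the functions $f_{\sigma'}$ span a space stable under right translation by $B$, so they define an ideal on $G/B\times\Cbb$. Let $\mathfrak d$ be the product of these $N$ ideals. For $z\neq0$, the ideal $\mathfrak d_z$ is a left translate of $\prod_j\cfr(\sigma_j)_y$. The pull-back of $\mathfrak d_0$ to $G$ contains the function $\prod_jf_{\sigma_j}(\cdot,0)$. Its divisor is the pull-back of $\Theta$ by the smooth surjection $g\mapsto g^{-1}B^-$. By Remarks~\ref{rem:facts}(iii) and~(ii),
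$$\lct\Big(G/B;\prod_j\cfr(\sigma_j)_y\Big)\geq\lct(G/B;\mathfrak d_0)\geq\lct(G/B^-;\Theta),$$
and we conclude by~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $N=\dim V$, and let $c>0$ be a real number with $c\leq\delta_G(V)$ and $c\,\tau(b(V))\leq1$. We must show that $\delta(V)\geq c$.

For a complete flag $V=V^1\supset\dots\supset V^N\neq0$, let $\afr$ be the product of the base ideals of the $V^j$. If the flag refines the filtration defined by $v$, then $v(\afr)=NS(v,V)$. It is therefore enough to prove that $\lct(X,D;\afr)\geq c/N$ for every flag. This threshold is a $G$-invariant lower semicontinuous function of the flag, and the closure of each $B$-orbit of flags contains a fixed point. So we may assume that all the $V^j$ are $B$-stable (compare \cite{BJ,Golota}). We may also assume that $\afr\neq\mathcal O_X$.

Let $\tilde\afr$ be the $G$-stable ideal on $G/B\times X\simeq G\times^BX$ induced by $\afr$. Over the open cell $U^-\subset G/B$, it is the pull-back of $\afr$ by $(u,x)\mapsto u^{-1}x$. As $D$ is $G$-stable, it follows that
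$$\lct(X,D;\afr)=\lct(G/B\times X,G/B\times D;\tilde\afr).$$
Let $w$ be a $G$-invariant valuation of $G/B\times X$ that computes the right side, and let $\tilde A(w)$ be its log discrepancy for this pair. The restriction of $w$ to $\Cbb(X)$ is $G$-invariant. By Abhyankar's inequality, it is either trivial or of the form $q\ord_F$, with $q>0$ and $F$ a prime divisor over $X$.

Consider first the second case. We realize $F$ as a $G$-stable divisor on a normal $G$-model $Y$ of $X$ \cite[Proposition~19.8]{Timashev}. After replacing $Y$ by a $G$-stable open subset meeting $F$, both $Y$ and $F$ are smooth, the birational map $\pi:Y\to X$ is a morphism, and
$$\pi^*(K_X+D)=K_Y+(1-A(\ord_F))F.$$

The filtration of $V$ by $\ord_F$ is $G$-stable. Its graded pieces are submodules
$$V_n=V^{\geq n}/V^{\geq n+1}\subset H^0\big(F,(\pi^*L-nF)|_F\big),$$
and $\bigoplus_nV_n\simeq V$ as $G$-modules. Refine this filtration by the height filtrations of the $V_n$. Choose a basis $s_1,\dots,s_N$ of $V$ adapted both to the refined filtration and to the flag, numbered so that $s_j\in V^j$. Let $n_j=\ord_F(s_j)$, and let $\sigma_j$ be the class of $s_j$ in $V_{n_j}$. Then $\sum_jn_j=NS(\ord_F,V)$, and the $\sigma_j$ satisfy the hypothesis of Proposition~\ref{prop:fiber}.

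View $s_j$ as a section of $\pi^*L-n_jF$ on $Y$, and put $\cfr=\prod_j\cfr(s_j)$, an ideal on $G/B\times Y$. Since $\langle Bs_j\rangle\subset V^j$, the pull-back of $\tilde\afr$ contains $\cfr\cdot\mathcal O\big(-\sum_jn_j\,(G/B\times F)\big)$. Hence
\begin{equation}\label{eq:upper}
w(\tilde\afr)\leq w(\cfr)+qNS(\ord_F,V).
\end{equation}

For $y\in F$, the restriction of $\cfr$ to $G/B\times\{y\}$ is $\prod_j\cfr(\sigma_j)_y$. If $y$ is general, its threshold is at least $c/N$ by Proposition~\ref{prop:fiber}. By inversion of adjunction, $(G/B\times Y,G/B\times F,\cfr^{c/N})$ is log canonical near $G/B\times\{y\}$. As $G/B$ is complete, $w$ has a center on $G/B\times Y$, and this center maps onto $F$. In particular it meets $G/B\times\{y\}$. Writing $A_0(w)$ for the log discrepancy of $w$ on the smooth variety $G/B\times Y$, we obtain $A_0(w)-q\geq\frac cNw(\cfr)$. Since $c\leq\delta_G(V)$, this and~\eqref{eq:upper} give
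$$\tilde A(w)=A_0(w)-q+qA(\ord_F)\geq\frac cNw(\cfr)+qc\,S(\ord_F,V)\geq\frac cNw(\tilde\afr).$$

Suppose now that $w$ is trivial on $\Cbb(X)$. Let $Y$ be the smooth locus of $X\setminus\operatorname{Supp}D$. Take a basis $(s_j)$ adapted to the flag and to the height filtration of $V$. Then $\tilde\afr\supset\prod_j\cfr(s_j)$ on $G/B\times Y$. By Proposition~\ref{prop:fiber} with $F=Y$ and by inversion of adjunction, $(G/B\times Y,\tilde\afr^{c/N})$ is log canonical near a general fiber $G/B\times\{y\}$. The center of $w$ meets this fiber, so again $\tilde A(w)\geq\frac cNw(\tilde\afr)$. This proves the first assertion.

Finally, let $L$ be ample and $\varepsilon>0$. By the first assertion and Remark~\ref{rem:facts}(i), every valuation $v$ satisfies, for large $k$,
$$\frac1kS(v,H^0(X,kL))\leq\max\Big\{\frac{1+\varepsilon}{\delta_G(X,D,L)},\ \tau\Big(\frac1kb(H^0(X,kL))\Big)\Big\}A(v).$$
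It remains to let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Horospherical pairs}

\begin{teo}\label{th:horo}
If $X$ is horospherical, both inequalities of Theorem~\ref{th:general} are equalities.
\end{teo}

\begin{proof}
Since $\delta\leq\delta_G$, we have to prove that $\delta\leq1/\tau(b)$, where $b$ is $b(V)$ or $b(L)$. We may assume that $\tau(b)>0$.

Let $G/H\times C\subset X$ and $P=P_\Ical$ be as in Section~2. Shrinking $C$, we may suppose that this open set is smooth and disjoint from $D$. Let $Y=P/H\times C$ be the fiber of $G/H\times C\to G/P$ over the base point. The map $(u,y)\mapsto uy$ identifies $U^\Ical\times Y$ with an open subset of $X$. For $\alpha\in\Scal\setminus\Ical$, let $\tilde v_\alpha$ be the valuation that is trivial on $\Cbb(Y)$ and monomial in the $x_\beta$, with the same weights as $v_\alpha$. Then $A(\tilde v_\alpha)=\langle2\rho,\varpi_\alpha^\vee\rangle$.

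Let $V(\lambda)\subset V$ be a simple submodule. Since $GY$ is dense in $X$, evaluation at a general point $y\in Y$ is a nonzero linear form on $V(\lambda)$. This form is an eigenvector of $H\supset U^-$, so it is proportional to $e_\lambda^*$. Its line is then stable under $TH=P$, and hence $\Ical\subset\Ical(\lambda)$. Moreover $e_\lambda$ has no zero on $U^\Ical\times\{y\}$, and
$$\frac s{e_\lambda}(uy)=e_\lambda^*(u^{-1}s)\qquad\text{for }s\in V(\lambda),\ u\in U^\Ical.$$
This is the same polynomial in $u$ as on $G/P$. So $\tilde v_\alpha$ and $v_\alpha$ agree on $V(\lambda)$.

Decompose $V$ into simple modules and take a basis of weight vectors in each of them. Lemma~\ref{lem:valpha} then gives $S(\tilde v_\alpha,V)\geq\langle b(V),\varpi_\alpha^\vee\rangle$. In the limit, $S(\tilde v_\alpha,L)\geq\langle b(L),\varpi_\alpha^\vee\rangle$. In both cases $\Ical\subset\Ical(b)$, so by Proposition~\ref{prop:roots} some $\alpha\in\Scal\setminus\Ical$ attains the maximum defining $\tau(b)$. For this $\alpha$, the valuation $\tilde v_\alpha$ gives $\delta\leq1/\tau(b)$.
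\end{proof}

Assume now that $X$ is a projective horospherical variety with open orbit $G/H$, and that $L$ is ample and $G$-linearized. For the following facts, see \cite{Brion,PasFano,Timashev}.

The $B$-stable prime divisors of $X$ are the $G$-stable ones, $X_1,\dots,X_m$, and the colors $D_\alpha$, for $\alpha\in\Scal\setminus\Ical$. Let $\Dcal_X$ be the set of $\alpha$ such that $D_\alpha$ contains a $G$-orbit. Let $M$ be the lattice of weights of the $B$-eigenfunctions in $\Cbb(X)$, and let $x_i$ be the linear form on $M$ given by $\ord_{X_i}$. Take a rational section of $L$ that is a $B$-eigenvector, with weight $\chi$ and order $l_i$ along $X_i$. For $\lambda\in\chi+M_\Rbb$, put
$$\ell_i(\lambda)=l_i+\langle\lambda-\chi,x_i\rangle,\qquad D_L(\lambda)=\sum_i\ell_i(\lambda)X_i+\sum_{\alpha\in\Scal\setminus\Ical}\langle\lambda,\alpha^\vee\rangle D_\alpha.$$
The moment polytope is $Q=\{\lambda\mid D_L(\lambda)\geq0\}$. The module $H^0(X,kL)$ is the direct sum of the $V(k\lambda)$ for $\lambda\in Q\cap(\chi+\frac1kM)$, and the highest weight vector of $V(k\lambda)$ has divisor $kD_L(\lambda)$. By Weyl's dimension formula,
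$$b(L)=\frac{\int_Q\lambda\,\Pi(\lambda)\,d\lambda}{\int_Q\Pi(\lambda)\,d\lambda},\qquad\text{where }\Pi(\lambda)=\prod_{\beta\in\Rcal^+\setminus\Rcal_\Ical^+}\langle\lambda,\beta^\vee\rangle.$$

\begin{teo}\label{th:formula}
Let $D=\sum_id_iX_i$, with rational $d_i\in[0,1[$, be such that $K_X+D$ is $\Qbb$-Cartier. Put $b=b(L)$. Then
$$\delta(X,D,L)=\min\left\{\min_{1\leq i\leq m}\frac{1-d_i}{\ell_i(b)},\ \ \min_{\alpha\in\Dcal_X}\frac{\langle2\rho^\Ical,\alpha^\vee\rangle}{\langle b,\alpha^\vee\rangle},\ \ \min_{\alpha\in\Scal\setminus\Ical}\frac{\langle2\rho,\varpi_\alpha^\vee\rangle}{\langle b,\varpi_\alpha^\vee\rangle}\right\}.$$
In particular, if $\dim X>0$, the threshold is rational and is computed by a prime divisor over $X$.
\end{teo}

\begin{proof}
The pair is klt by \cite{PasKlt}, and the third term is $1/\tau(b)$. By Theorem~\ref{th:horo}, it remains to see that the first two terms give $\delta_G$. For $D=0$ this is contained in \cite{Yin}, and the argument is the same in general.

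Let $v$ be a $G$-invariant valuation. It is constant on the nonzero vectors of each $V(k\lambda)$, and its filtration consists of sums of these modules. Therefore $S(v,L)=v(D_L(b))$.

The divisor $-\sum_iX_i-\sum_\alpha\langle2\rho^\Ical,\alpha^\vee\rangle D_\alpha$ is the divisor of a rational top form, and this form has a simple pole along every $G$-stable prime divisor of every embedding of $G/H$. Therefore $A(v)=v(\Delta)$, where
$$\Delta=\sum_i(1-d_i)X_i+\sum_{\alpha\in\Scal\setminus\Ical}\langle2\rho^\Ical,\alpha^\vee\rangle D_\alpha.$$

Up to scaling, the invariant valuations are the nonzero elements of $\operatorname{Hom}(M,\Qbb)$. This space is covered by the cones of the colored fan of $X$. The generators of these cones are the $x_i$ and the restrictions $\alpha^\vee|_M$, for $\alpha\in\Dcal_X$. The value of $v$ on a $B$-stable $\Qbb$-Cartier divisor is linear on each cone, and at a generator it is the corresponding coefficient of the divisor. So the minimum of $v(\Delta)/v(D_L(b))$ is attained at a generator, which gives the first two terms. Finally, $b$ is rational because $Q$ and $\Pi$ are.
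\end{proof}

\begin{rems}
\begin{enumerate}[label=(\roman*)]
\item If $G$ is a torus, only the first term occurs, and we recover the formula of \cite{BJ}. If $X$ is a flag variety, only the third term occurs.
\item Let $X$ be smooth and $D=0$. By \cite{Zhang}, Theorem~\ref{th:formula} gives the optimal Moser--Trudinger exponent of $c_1(L)$. By the same paper, for $0<t<\delta$ and any smooth form $\theta\in c_1(X)-t\,c_1(L)$, the equation $\operatorname{Ric}\omega=t\omega+\theta$ has a K\"ahler solution $\omega\in c_1(L)$.
\item Theorem~\ref{th:horo} fails for general spherical actions. Let $\mathrm{SL}_2$ act diagonally on $\Pbb^1\times\Pbb^1$, with $L=\mathcal O(1,1)$. Then $\delta_G=3$ and $b(L)=\frac43\varpi$, so the lower bound is $3/2$, while $\delta=2$.
\end{enumerate}
\end{rems}

\section{A result on root systems}

This section uses only the notation of Section~2. Since $\tau(\lambda)$ and $\Ical(\lambda)$ do not change when a $W$-invariant weight is added to $\lambda$, we work in the span of the roots.

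\begin{prop}\label{prop:roots}
Let $\lambda\neq0$ be a dominant real weight in the span of the roots. There are subsets $\Ical(\lambda)=\Ical_1\subsetneq\dots\subsetneq\Ical_r\subsetneq\Scal$ and positive numbers $t_1,\dots,t_r$, rational if $\lambda$ is rational, such that
$$\lambda=\sum_{j=1}^rt_j\,2\rho^{\Ical_j}\qquad\text{and}\qquad\tau(\lambda)=\sum_{j=1}^rt_j.$$
Each $2\rho^{\Ical_j}$ is dominant, with $\Ical(2\rho^{\Ical_j})=\Ical_j$. The maximum defining $\tau(\lambda)$ is attained at every $\alpha\in\Scal\setminus\Ical_r$.
\end{prop}

\begin{proof}
We have $2\rho^\Ical=2\rho-\sum_{\gamma\in\Rcal_\Ical^+}\gamma$. Hence $\langle2\rho^\Ical,\alpha^\vee\rangle$ is zero for $\alpha\in\Ical$, and is at least $2$ for $\alpha\notin\Ical$. Put $\Ical_1=\Ical(\lambda)$ and
$$t_1=\min_{\alpha\notin\Ical_1}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle2\rho^{\Ical_1},\alpha^\vee\rangle}>0.$$
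The weight $\lambda-t_12\rho^{\Ical_1}$ is dominant, and it vanishes on the coroots of a set $\Ical_2\supsetneq\Ical_1$. Repeating this until we reach $0$ gives the decomposition.

The same expression of $2\rho^\Ical$ shows that $\langle2\rho^\Ical,\varpi_\alpha^\vee\rangle\leq\langle2\rho,\varpi_\alpha^\vee\rangle$, with equality when $\alpha\notin\Ical$. So
$$\langle\lambda,\varpi_\alpha^\vee\rangle\leq\Big(\sum_jt_j\Big)\langle2\rho,\varpi_\alpha^\vee\rangle$$
for every simple root $\alpha$, with equality when $\alpha\notin\Ical_r$.
\end{proof}

\begin{rems}
\begin{enumerate}[label=(\roman*)]
\item The weight $2\rho^\Ical$ is the mean of the orbit of $2\rho$ under the Weyl group of $\Ical$, and $\langle w(2\rho),\varpi_\alpha^\vee\rangle\leq\langle2\rho,\varpi_\alpha^\vee\rangle$ for all $w\in W$. So, for $G$ semisimple, $\delta(G/P,\Lcal_\lambda)$ is the largest $t$ such that $t\lambda$ lies in the convex hull of $W\cdot2\rho$.
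\item Start from $(G/P_\lambda,\Lcal_\lambda)$, add multiples of the canonical class until the polarization stops being ample, contract, and start again on the base. The $t_j$ are the durations of these steps. (See \cite{PasMMP} for this way of running the minimal model program on horospherical varieties, and \cite{Correa} for $t_1$ as the existence time of the K\"ahler--Ricci flow.) Thus the stability threshold of a polarized flag variety is the inverse of the total time needed to contract it to a point.
\end{enumerate}
\end{rems}

\end{document}
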